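\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{A short proof of McKean's conjecture on the rate of convergence for Maxwellian molecules}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Dolera and Regazzini proved that, for Maxwellian molecules, solutions of the spatially homogeneous Boltzmann equation approach equilibrium in total variation at exactly the rate given by the spectral gap. They assume a finite fourth moment and some polynomial decay of the Fourier transform of the initial datum, and their constant does not depend on the collision kernel. We give a short proof of this theorem in its full strength. The steps are: 1) At a fixed collision angle, the total variation norm after Gaussian smoothing obeys the same inequality as for a weighted sum of two independent vectors. 2) A scalar comparison principle, used twice, gives the sharp rate for the smoothed distance, up to an error that decays faster. 3) The same principle extracts from the solution a regular part, which allows the smoothing to be removed. Neither random trees nor Berry--Esseen inequalities are needed.
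\end{abstract}

\tableofcontents

\section{Introduction and results}

McKean \cite{mck66,mck67} observed that relaxation in a Maxwellian gas resembles the central limit theorem. This analogy led to the sharp rate of convergence in total variation, first for Kac's one-dimensional model \cite{dgr} and then, in the work of Dolera and Regazzini \cite{dr}, for the Boltzmann equation itself. The second proof is long. In three dimensions a collision rotates the Fourier variable as well as shrinking it, and \cite{dr} follows these rotations, with their derivatives, along a random tree.

Our purpose is to prove the theorem of \cite{dr} with norms that do not see the rotations. The problem then reduces to linear inequalities for functions of time and of one positive parameter, and powers of that parameter solve them.

\subsection{The equation}\label{sect:equation}

Let $b\ge0$ be an even measurable function on $[-1,1]$ that satisfies the \emph{weak cutoff} condition
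\begin{equation}\label{eq:wcut}
\int_0^1 s\,b(s)\,\ud s<\infty .
\end{equation}
Write $u_{S^2}$ for the uniform probability on the unit sphere and put $v_*=v+[(w-v)\cdot\omega]\,\omega$. A \emph{solution} of the spatially homogeneous Boltzmann equation for Maxwellian molecules is a weakly continuous family $(\mu_t)_{t\ge0}$ of probability measures on $\R^3$, with finite first moments, such that
\begin{equation}\label{eq:boltz}
\frac{\ud}{\ud t}\int\psi\,\ud\mu_t=\iiint[\psi(v_*)-\psi(v)]\,b\Big(\frac{w-v}{|w-v|}\cdot\omega\Big)\,u_{S^2}(\ud\omega)\,\mu_t(\ud v)\,\mu_t(\ud w)
\end{equation}
for $t>0$ and every bounded Lipschitz $\psi$. We take one classical fact about (\ref{eq:boltz}) as known \cite{ta,tv}: if $\mu_0$ has a finite second moment, then there is a unique solution, and it conserves
\[
v_0:=\int v\,\mu_t(\ud v),\qquad \sigma^2:=\frac13\int|v-v_0|^2\mu_t(\ud v).
\]
The associated equilibrium is the \emph{Maxwellian} $\gamma_{v_0,\sigma^2}$, the Gaussian law with mean $v_0$ and covariance $\sigma^2I$. If $b$ is integrable (\emph{Grad cutoff}) and not null, a change of time scale gives
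\begin{equation}\label{eq:cut}
\int_0^1b(s)\,\ud s=1 .
\end{equation}

\subsection{The conjecture and its motivation}

The linearization of (\ref{eq:boltz}) at equilibrium has spectral gap $|\Lambda_b|$, where
\begin{equation}\label{eq:gap}
\Lambda_b:=-2\int_0^1s^2(1-s^2)\,b(s)\,\ud s ;
\end{equation}
see \cite{bob}. McKean's conjecture is that $e^{\Lambda_bt}$ also bounds, up to a constant, the total variation distance
\[
\dtv(\mu_t,\gamma_{v_0,\sigma^2}):=\sup_{A\ \mathrm{Borel}}|\mu_t(A)-\gamma_{v_0,\sigma^2}(A)|
\]
for data far from equilibrium. No better rate holds in general; see \cite{dr10} and \cite[Subsection 1.2]{dr}. It matters that the constant be independent of $b$, because this is what carries the bound over to the singular kernels of physics.

\subsection{A look at earlier work}

Four lines of work bear on our proof.

1) \emph{Fourier metrics.} Building on \cite{bob,gtw}, Carlen, Gabetta and Toscani \cite{cgt} obtained the bound $C_\varepsilon e^{(1-\varepsilon)\Lambda_bt}$ for regular data under Grad cutoff. From them we take the subtraction of low-order moments and the plan of upgrading a weak estimate by regularity.

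2) \emph{Wild sums and the central limit theorem.} Splittings of the solution into a regular part and a part of small mass occur in \cite{ccg,cl}. In \cite{dgr,dr} the small part comes from the trees whose weights are not all small, and the Fourier transform of the other part is bounded by a product. Proposition \ref{prop:regular} is a version of this idea without trees. Comparison arguments for the decay of the Fourier transform are also used in \cite{abclt}, for an inelastic model.

3) \emph{Linearization.} For hard potentials, Mouhot \cite{mou} reached the spectral gap by combining a non-sharp decay estimate with the linearized equation. Our Proposition \ref{prop:smoothed} has the same two stages.

4) \emph{Ideal metrics.} Rachev and Yukich \cite{ry}, following Zolotarev \cite{zol}, used smoothed total variation distances to obtain rates in the central limit theorem. The norms below are of their type.

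Our contribution is to show that these norms are compatible with three-dimensional collisions (Theorem \ref{thm:smoothing}), and to build on this fact a proof with no loss in the exponent. We know of no earlier proof of the theorem other than that of \cite{dr}, and we use no result from that paper.

\subsection{The main result}

Write $\hat\chi(\xi)=\int e^{i\xi\cdot v}\chi(\ud v)$.

\begin{thm}[Dolera and Regazzini \cite{dr}]\label{thm:main}
Let $\mu_0$ be a probability measure on $\R^3$ such that
\begin{equation}\label{eq:hyp}
\int|v|^4\mu_0(\ud v)<\infty\qquad\text{and}\qquad|\hat\mu_0(\xi)|=o(|\xi|^{-p})\quad(|\xi|\to\infty)
\end{equation}
for some $p>0$. There is a constant $C(\mu_0)$, depending only on $\mu_0$, such that for every even $b\geq0$ satisfying \eqref{eq:wcut} and every $t\ge0$,
\begin{equation}\label{eq:main}
\dtv(\mu_t,\gamma_{v_0,\sigma^2})\le C(\mu_0)\,e^{\Lambda_bt}.
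\end{equation}
\end{thm}

\noindent\emph{Remarks}
\begin{enumerate}
\item It suffices to treat kernels satisfying (\ref{eq:cut}). The case $b=0$ is trivial, and a change of time scale covers all other integrable kernels. For general $b$, let $\mu^n_t$ be the solution with kernel $b\wedge n$ and datum $\mu_0$. Then $\mu_t^n\to\mu_t$ weakly, as we recall in \ref{a:trunc}. Since $\dtv$ is weakly lower semicontinuous and $\Lambda_{b\wedge n}\to\Lambda_b$, inequality (\ref{eq:main}) passes to the limit with the same constant.
\item The statement in \cite{dr} also assumes that $b(s)\,\ud s$ is invariant under $s\mapsto\sqrt{1-s^2}$. We do not need this symmetry.
\item After the normalization $v_0=0$, $\sigma=1$, the constant depends only on the fourth moment of $\mu_0$ and on the number $q$ in Proposition \ref{prop:q}.
\end{enumerate}

\subsection{A smoothing inequality for collisions}

Throughout, $s\in(0,1)$ and $c:=\sqrt{1-s^2}$. For a finite signed measure $\chi$ on $\R^3$ put $\|\chi\|:=|\chi|(\R^3)$. Let $M_a$ be the centred Gaussian law with covariance $aI$, where $M_0=\delta_0$, and define
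\[
\|\chi\|_a:=\|\chi*M_a\|\le\|\chi\|\qquad(a\ge0).
\]
We identify an absolutely continuous measure with its density. Integrals of measures with respect to a parameter are taken set by set.

Under $u_{S^2}$, the number $s=|(w-v)\cdot\omega|/|w-v|$ is uniform on $(0,1)$. Given $s$,
\[
v_*=c^2v+s^2w+cs\,|w-v|\,\n ,
\]
with $\n$ uniform on the unit circle orthogonal to $w-v$. Call the law of this vector $Q_s[\delta_v,\delta_w]$; it is $\delta_v$ if $v=w$. For finite signed measures put
\[
Q_s[\chi,\eta]:=\iint Q_s[\delta_v,\delta_w]\,\chi(\ud v)\,\eta(\ud w).
\]
This bilinear map preserves positivity, multiplies masses, and satisfies $\|Q_s[\chi,\eta]\|\le\|\chi\|\,\|\eta\|$. Under (\ref{eq:cut}), equation (\ref{eq:boltz}) becomes
\begin{equation}\label{eq:mild}
\mu_t=e^{-t}\mu_0+\int_0^te^{-(t-\tau)}Q[\mu_\tau,\mu_\tau]\,\ud\tau,\qquad Q:=\int_0^1Q_s\,b(s)\,\ud s .
\end{equation}

\begin{thm}\label{thm:smoothing}
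For all finite signed measures $\chi,\eta$ and all $a,a'\ge0$,
\begin{equation}\label{eq:commute}
Q_s[\chi*M_a,\eta*M_{a'}]=Q_s[\chi,\eta]*M_{c^2a+s^2a'} .
\end{equation}
Consequently,
\begin{equation}\label{eq:key}
\|Q_s[\chi,\eta]\|_{c^2a+s^2a'}\le\|\chi\|_a\,\|\eta\|_{a'} .
\end{equation}
\end{thm}

For $a=a'$, identity (\ref{eq:commute}) is the classical commutation of collisions with Gaussian convolution \cite{mor,bob}. The point of fixing the angle is that $a$ and $a'$ may then differ. Inequality (\ref{eq:key}) is the one that would hold if $v_*$ were the linear combination $cv+sw$ of Kac's model.

\section{Proofs}

The argument is given in this section. Three elementary propositions, stated where they are needed, are proved in the Appendix.

\subsection{Proof of Theorem \ref{thm:smoothing}}

For $\xi\ne0$ and a unit vector $\n\perp\xi$, put
\[
\xi^+:=c^2\xi-cs|\xi|\n,\qquad\xi^-:=s^2\xi+cs|\xi|\n,\qquad\text{so that}\quad|\xi^+|=c|\xi|,\quad|\xi^-|=s|\xi| .
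\]
Let $\langle\cdot\rangle$ denote the mean over $\n$. Bobylev's identity \cite{bob} holds angle by angle:
\begin{equation}\label{eq:bob}
\widehat{Q_s[\chi,\eta]}(\xi)=\big\langle\hat\chi(\xi^+)\,\hat\eta(\xi^-)\big\rangle .
\end{equation}
Indeed, for $\chi=\delta_v$ and $\eta=\delta_w$ both sides equal
\[
e^{i\xi\cdot(c^2v+s^2w)}\,\frac1{2\pi}\int_0^{2\pi}e^{ics|\xi\times(w-v)|\cos\varphi}\,\ud\varphi ,
\]
and the general case follows by integration in $v$ and $w$. Now $\hat M_a(\xi^+)\hat M_{a'}(\xi^-)=\hat M_{c^2a+s^2a'}(\xi)$ does not depend on $\n$. This proves (\ref{eq:commute}), and taking norms gives (\ref{eq:key}). \qed

\subsection{Proof of Theorem \ref{thm:main}}

By Remark 1 we assume (\ref{eq:cut}). We have $\sigma>0$ by (\ref{eq:hyp}), and $Q_s$ commutes with translations and dilations. So we also assume $v_0=0$ and $\sigma=1$. Put
\[
\gamma:=M_1,\qquad h_t:=\mu_t-\gamma,\qquad\lambda:=-\Lambda_b=2\int_0^1c^2s^2\,b(s)\,\ud s .
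\]
By (\ref{eq:commute}), $Q_s[\gamma,\gamma]=\gamma$. The letter $C$ denotes constants that depend only on $\mu_0$, and never on $b$, $t$ or $a$.

\subsubsection{A scalar comparison principle}

For $\theta\in\{0,1\}$ and measurable $x:(0,\infty)\to[0,\infty]$, define
\[
T_\theta x(a):=\int_0^1\Big[x\Big(\frac{a+\theta s^2}{c^2}\Big)+x\Big(\frac{a+\theta c^2}{s^2}\Big)\Big]b(s)\,\ud s,\qquad
U^\theta_t:=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}\,T_\theta^n .
\]
These operators are linear and preserve order. They govern the smoothed norms, as follows. Let $\mu,\mu'$ be probability measures. By (\ref{eq:key}),
\[
\|Q_s[\chi,\mu]\|_a\le\|\chi\|_{a/c^2},\qquad\|Q_s[\mu',\chi]\|_a\le\|\chi\|_{a/s^2}.
\]
A Gaussian partner gives more. Since $Q_s[\chi,\gamma]=Q_s[\chi,\delta_0]*M_{s^2}$ by (\ref{eq:commute}), we have $\|Q_s[\chi,\gamma]\|_a\le\|\chi\|_{(a+s^2)/c^2}$, and likewise $\|Q_s[\gamma,\chi]\|_a\le\|\chi\|_{(a+c^2)/s^2}$. Thus, with $x(a)=\|\chi\|_a$,
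\begin{align}
\|Q[\chi,\mu]+Q[\mu',\chi]\|_a&\le T_0x(a),\label{eq:T0}\\
\|Q[\chi,\gamma]+Q[\gamma,\chi]\|_a&\le T_1x(a).\label{eq:T1}
\end{align}
Sharing the smoothing equally between the two arguments in (\ref{eq:key}) gives
\begin{equation}\label{eq:share}
\|Q[\chi,\eta]\|_a\le\int_0^1\|\chi\|_{a/(2c^2)}\,\|\eta\|_{a/(2s^2)}\,b(s)\,\ud s .
\end{equation}

The function $(a+\theta)^{-m}$ is an eigenfunction of $T_\theta$, with eigenvalue $\int_0^1(c^{2m}+s^{2m})b(s)\,\ud s$. Also $T_1a^{-4}\le T_0a^{-4}$, because $a^{-4}$ is decreasing. From $c^4+s^4=1-2c^2s^2$ and $c^8+s^8\le c^6+s^6=1-3c^2s^2$ we get
\begin{equation}\label{eq:eigen}
U^\theta_t\,(a+\theta)^{-2}=e^{-\lambda t}(a+\theta)^{-2},\qquad U^1_t\,a^{-4}\le e^{-3\lambda t/2}a^{-4}.
\end{equation}

\begin{prop}\label{prop:comparison}
Let $x_t(a)$ and $y_t(a)$ be nonnegative measurable functions of $(t,a)$, with $x$ bounded. If
\[
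x_t\le e^{-t}x_0+\int_0^te^{-(t-\tau)}(T_\theta x_\tau+y_\tau)\,\ud\tau\qquad(t\ge0),
\]
then $x_t\le U^\theta_tx_0+\int_0^tU^\theta_{t-\tau}y_\tau\,\ud\tau$ for all $t\geq0$.
\end{prop}

This is Gronwall's lemma; see \ref{a:comparison}.

\subsubsection{The moments of order two and three}

The decay $a^{-2}$ in (\ref{eq:eigen}) corresponds to vanishing moments up to order three, as the next statement shows. It is proved in \ref{a:taylor}.

\begin{prop}\label{prop:taylor}
Let $n\geq1$, and let $\chi$ be a finite signed measure with $\int|v|^n|\chi|(\ud v)<\infty$ whose moments of order less than $n$ vanish. Then $\|\chi\|_a\le C_n\,a^{-n/2}\int|v|^n|\chi|(\ud v)$ for all $a>0$, where $C_n$ depends only on $n$.
\end{prop}

We remove the moments of order two and three from $h_0$ by subtracting an explicit solution of the linearized equation. Let $1+P$ be the Taylor polynomial of degree three of $e^{|\xi|^2/2}\hat\mu_0(\xi)$ at the origin. By the normalization, $P$ has no linear term and its quadratic part $\frac12|\xi|^2-\frac12\int(\xi\cdot v)^2\mu_0(\ud v)$ is harmonic. Hence
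\[
P=|\xi|^2H_1+H_2+H_3 ,
\]
where $H_j$ is a homogeneous harmonic polynomial of degree $j$.

The average of $H_j$ over the rotations about $\xi$ is a zonal harmonic, and $\xi^+$ makes an angle $\arccos c$ with $\xi$. Therefore $\langle H_j(\xi^+)\rangle=c^jL_j(c)H_j(\xi)$, where
\[
L_1(c)=c,\qquad L_2(c)=\tfrac12(3c^2-1),\qquad L_3(c)=\tfrac12(5c^3-3c)
\]
are the Legendre polynomials. The same holds for $\xi^-$, with $s$ in place of $c$. So the map $F\mapsto\langle F(\xi^+)+F(\xi^-)\rangle$ multiplies $|\xi|^2H_1$, $H_2$ and $H_3$ respectively by
\[
1-2c^2s^2,\qquad1-3c^2s^2,\qquad1-\tfrac92c^2s^2 .
\]
Define the real signed measure $\ell_t$ by
\[
\hat\ell_t(\xi):=\big(e^{-\lambda t}|\xi|^2H_1+e^{-3\lambda t/2}H_2+e^{-9\lambda t/4}H_3\big)\,e^{-|\xi|^2/2}.
\]
By (\ref{eq:bob}) and the computation above,
\begin{equation}\label{eq:ell}
\partial_t\ell_t+\ell_t=Q[\ell_t,\gamma]+Q[\gamma,\ell_t].
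\end{equation}

Put $k_t:=h_t-\ell_t$. For all $a>0$ and $t\geq 0$,
\begin{equation}\label{eq:apriori}
\|\ell_t\|_a\le\frac{Ce^{-\lambda t}}{1+a},\qquad\|h_t\|_a\le\frac Ca,\qquad\|k_0\|_a\le\frac C{(1+a)^2},\qquad\|k_t\|\le C .
\end{equation}
The first bound holds, also at $a=0$, because $\ell_t*M_a$ is a combination of second and third derivatives of $M_{1+a}$ with coefficients at most $Ce^{-\lambda t}$ in absolute value. The last bound follows from it. The second is Proposition \ref{prop:taylor} with $n=2$, together with the conservation laws. For the third, note that $\hat k_0(\xi)=O(|\xi|^4)$ by the choice of $P$. So Proposition \ref{prop:taylor} applies with $n=4$, and we combine it with $\|k_0\|\le C$.

\subsubsection{The smoothed distance}

\begin{prop}\label{prop:smoothed}
For all $a>0$ and $t\ge0$,
\[
\|h_t\|_a\le C\big(e^{-\lambda t}+a^{-4}e^{-3\lambda t/2}\big).
\]
\end{prop}

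\begin{proof}
By (\ref{eq:mild}) and (\ref{eq:ell}), $k_t=e^{-t}k_0+\int_0^te^{-(t-\tau)}R_\tau\,\ud\tau$, where
\[
R=Q[\mu,\mu]-Q[\gamma,\gamma]-Q[\ell,\gamma]-Q[\gamma,\ell]
\]
and we omit the time index. Bilinearity gives two expressions for $R$:
\begin{align}
R&=Q[k,\mu]+Q[\gamma,k]+Q[\ell,h]\label{eq:R0}\\
&=Q[k,\gamma]+Q[\gamma,k]+Q[h,h].\label{eq:R1}
\end{align}
We apply Proposition \ref{prop:comparison} twice to the bounded continuous function $x_t(a):=\|k_t\|_a$.

\emph{First stage.} By (\ref{eq:R0}) and (\ref{eq:T0}), the proposition applies with $\theta=0$ and $y_t(a)=\|Q[\ell_t,h_t]\|_a$. By (\ref{eq:share}) and (\ref{eq:apriori}),
\[
y_t(a)\le Ce^{-\lambda t}\int_0^1\frac{c^2}{a}\,\frac{s^2}{a}\,b(s)\,\ud s\le C\lambda e^{-\lambda t}a^{-2}.
\]
Since $x_0(a)\le Ca^{-2}$, we obtain from (\ref{eq:eigen}) that $x_t(a)\le C(1+\lambda t)e^{-\lambda t}a^{-2}$. Adding the bound for $\ell_t$,
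\begin{equation}\label{eq:rough}
\|h_t\|_a\le Ce^{-7\lambda t/8}\,(a^{-1}+a^{-2}).
\end{equation}

\emph{Second stage.} By (\ref{eq:R1}) and (\ref{eq:T1}), the proposition applies with $\theta=1$ and $y_t(a)=\|Q[h_t,h_t]\|_a$. When (\ref{eq:rough}) is inserted in (\ref{eq:share}), the first norm yields a factor $c^2$ and the second a factor $s^2$. Hence
\[
y_t(a)\le C\lambda e^{-7\lambda t/4}(a^{-1}+a^{-2})^2\le C\lambda e^{-7\lambda t/4}\big((1+a)^{-2}+a^{-4}\big).
\]
Since $x_0(a)\le C(1+a)^{-2}$, we obtain from (\ref{eq:eigen}) that
\begin{align*}
x_t(a)&\le\frac{Ce^{-\lambda t}}{(1+a)^2}+C\int_0^t\lambda e^{-7\lambda\tau/4}\Big(\frac{e^{-\lambda(t-\tau)}}{(1+a)^2}+\frac{e^{-3\lambda(t-\tau)/2}}{a^4}\Big)\ud\tau\\
&\le C\big(e^{-\lambda t}+a^{-4}e^{-3\lambda t/2}\big).
\end{align*}
The factor $\lambda$ in front of the source is what makes the time integrals bounded independently of $b$. Adding $\|\ell_t\|_a\le Ce^{-\lambda t}$ completes the proof.
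\end{proof}

\subsubsection{The regular part of the solution}

The decay of $\hat\mu_0$ enters through the following bound, proved in \ref{a:q}.

\begin{prop}\label{prop:q}
There is $q>0$ such that $|\hat\mu_0(\xi)|\le(1+|\xi|^2)^{-q}$ for all $\xi$.
\end{prop}

The exponent can be made as large as we wish by discarding a mass of order $e^{-\lambda t}$.

\begin{prop}\label{prop:regular}
For all $r>0$ and $t\ge0$ there is a measure $\nu_{t,r}$ with $0\le\nu_{t,r}\le\mu_t$ such that
\[
\|\mu_t-\nu_{t,r}\|\le r^{-2}e^{-\lambda t},\qquad|\hat\nu_{t,r}(\xi)|\le G_r(\xi):=(1+r|\xi|^2)^{-q/r}.
\]
\end{prop}

\begin{proof}
Since $|\xi^+|=c|\xi|$ and $|\xi^-|=s|\xi|$,
\begin{equation}\label{eq:G}
G_{r/c^2}(\xi^+)\,G_{r/s^2}(\xi^-)=G_r(\xi).
\end{equation}
For $r\ge1$, Bernoulli's inequality gives $(1+r|\xi|^2)^{1/r}\le1+|\xi|^2$, so that $|\hat\mu_0|\le G_r$. Define $\nu^0_{t,r}:=0$ and
\[
\nu^{n+1}_{t,r}:=e^{-t}\one_{\{r\ge1\}}\,\mu_0+\int_0^te^{-(t-\tau)}\int_0^1Q_s\big[\nu^n_{\tau,r/c^2},\,\nu^n_{\tau,r/s^2}\big]\,b(s)\,\ud s\,\ud\tau .
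\]
By induction on $n$, positivity of $Q_s$ and (\ref{eq:mild}) give $0\le\nu^n_{t,r}\le\nu^{n+1}_{t,r}\le\mu_t$, while (\ref{eq:bob}) and (\ref{eq:G}) give $|\hat\nu^n_{t,r}|\le G_r$. Let $\nu_{t,r}$ be the increasing limit. It inherits these bounds, and its mass $m_t(r)\in[0,1]$ satisfies
\[
m_t(r)=e^{-t}\one_{\{r\ge1\}}+\int_0^te^{-(t-\tau)}\int_0^1m_\tau(r/c^2)\,m_\tau(r/s^2)\,b(s)\,\ud s\,\ud\tau .
\]
Put $x_t(r):=1-m_t(r)=\|\mu_t-\nu_{t,r}\|$. As $1-mm'\le(1-m)+(1-m')$ for $m,m'\in[0,1]$, Proposition \ref{prop:comparison} applies with $\theta=0$ and $y=0$. Since $x_0(r)=\one_{\{r<1\}}\le r^{-2}$, formula (\ref{eq:eigen}) gives $x_t(r)\le r^{-2}e^{-\lambda t}$.
\end{proof}

\subsubsection{The final step}

Fix $t\ge0$ and choose
\[
a:=e^{-\lambda t/8},\qquad\nu:=\nu_{t,q/13},\qquad g:=\gamma-\nu .
\]
Then $e^{-\lambda t}=a^{-4}e^{-3\lambda t/2}=a^8$. Propositions \ref{prop:smoothed} and \ref{prop:regular} give
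\[
\|g\|_a\le\|h_t\|_a+\|\mu_t-\nu\|\le Ca^8,\qquad|\hat g(\xi)|\le C(1+|\xi|^2)^{-13}.
\]
Let $J\chi:=\chi-\chi*M_a$, an operator of norm at most $2$ for $\|\cdot\|$. Then
\[
g=J^{11}g+\sum_{j=0}^{10}J^j(g*M_a).
\]
The sum has norm at most $2^{11}\|g\|_a\le Ca^8$. By Fourier inversion, $J^{11}g$ has a density bounded by
\[
(2\pi)^{-3}\int_{\R^3}\big(1-e^{-a|\xi|^2/2}\big)^{11}|\hat g(\xi)|\,\ud\xi\le Ca^{11}\int_{\R^3}\frac{|\xi|^{22}\,\ud\xi}{(1+|\xi|^2)^{13}}\le Ca^{11}.
\]
Let $K$ be the ball $\{|v|\le1/a\}$. Its volume is $Ca^{-3}$, so $|g|(K)\le Ca^8$. Also $\gamma(K^c)\le Ca^8$, by Markov's inequality. Since $\mu_t\ge\nu\ge0$, every Borel set $A$ satisfies
\[
\gamma(A)-\mu_t(A)\le\gamma(K^c)+g(A\cap K)\le Ca^8=Ce^{\Lambda_bt}.
\]
The same inequality for the complement of $A$ bounds $\mu_t(A)-\gamma(A)$. This proves (\ref{eq:main}). \qed

\appendix
\section{Appendix}

We prove here the elementary statements postponed above.

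\subsection{Proof of Proposition \ref{prop:comparison}}\label{a:comparison}

Write $T=T_\theta$ and $X_t=e^tx_t$. The hypothesis reads $X_t\le x_0+\int_0^t(TX_\tau+e^\tau y_\tau)\,\ud\tau$. Iterating it and using Tonelli's theorem,
\[
X_t\le\sum_{j<n}\Big(\frac{t^j}{j!}T^jx_0+\int_0^t\frac{(t-\tau)^j}{j!}e^\tau T^jy_\tau\,\ud\tau\Big)+\int_0^t\frac{(t-\tau)^{n-1}}{(n-1)!}T^nX_\tau\,\ud\tau .
\]
Since $T1=2$, the last term is at most $e^t(2t)^n\sup x/n!$. Let $n\to\infty$ and multiply by $e^{-t}$. \qed

\subsection{Proof of Proposition \ref{prop:taylor}}\label{a:taylor}

Expand $M_a(z-v)$ in $v$ by Taylor's formula. The terms of degree less than $n$ integrate to zero against $\chi$, so
\[
\chi*M_a(z)=\int\!\int_0^1\frac{(1-\tau)^{n-1}}{(n-1)!}\,\big((-v\cdot\nabla)^nM_a\big)(z-\tau v)\,\ud\tau\,\chi(\ud v).
\]
Take absolute values and integrate in $z$. By scaling and rotation, $\|(v\cdot\nabla)^nM_a\|_{L^1}=|v|^na^{-n/2}\|\partial_1^nM_1\|_{L^1}$. \qed

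\subsection{Proof of Proposition \ref{prop:q}}\label{a:q}

Suppose $|\hat\mu_0(\xi)|=1$ for some $\xi\ne0$. Then $e^{i\xi\cdot v}$ is constant $\mu_0$-almost surely, so $|\hat\mu_0(n\xi)|=1$ for every integer $n$, which contradicts (\ref{eq:hyp}). Thus $|\hat\mu_0|<1$ away from the origin, and in particular the covariance matrix of $\mu_0$ is positive definite. The function
\[
\xi\longmapsto\frac{-\log|\hat\mu_0(\xi)|}{\log(1+|\xi|^2)}\in(0,\infty]
\]
is continuous on $\R^3\setminus\{0\}$. Its lower limit at infinity is at least $p/2$. Its lower limit at the origin is positive, because $-\log|\hat\mu_0(\xi)|=\frac12\int(\xi\cdot v)^2\mu_0(\ud v)+o(|\xi|^2)$. So it has a positive lower bound $q$. \qed

\subsection{Convergence of the truncated solutions}\label{a:trunc}

The truncation goes back to Arkeryd \cite{ark}, and the estimate below is a standard use of Fourier metrics; compare \cite{gtw,tv}. Put $b_n=b\wedge n$ and
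\[
B_n=\int_0^1b_n(s)\,\ud s,\qquad\kappa=\int_0^1s\,b(s)\,\ud s,\qquad\varepsilon_n=\int_0^1s\,(b-b_n)(s)\,\ud s\longrightarrow0 .
\]
By conservation of energy, the first absolute moments of $\mu_t$ and $\mu^n_t$ are at most $m:=(\int|v|^2\ud\mu_0)^{1/2}$. Hence
\[
D(t):=\sup_{\xi\ne0}\frac{|\hat\mu_t(\xi)-\hat\mu^n_t(\xi)|}{|\xi|}\le2m .
\]
Take $\psi(v)=e^{i\xi\cdot v}$ in (\ref{eq:boltz}). Since $|v_*-v|=s|w-v|$, the part $b-b_n$ of the kernel contributes at most $2m\varepsilon_n|\xi|$. By (\ref{eq:bob}), the Fourier transforms of $Q_s[\mu_t,\mu_t]$ and $Q_s[\mu^n_t,\mu^n_t]$ differ at $\xi$ by at most $(c+s)|\xi|D(t)\le(1+s)|\xi|D(t)$. Subtracting the two equations therefore gives
\[
e^{B_nt}D(t)\le\int_0^te^{B_n\tau}\big[(B_n+\kappa)D(\tau)+2m\varepsilon_n\big]\ud\tau .
\]
Gronwall's lemma yields $D(t)\le2m\varepsilon_nte^{\kappa t}$. So $\hat\mu^n_t\to\hat\mu_t$ pointwise, and $\mu_t^n\to\mu_t$ weakly. \qed

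\end{document}
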